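\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,tikz}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}

\title[Continuation and meeting of energy curves]{Critical points with prescribed energy at every level: continuation and meeting of energy curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the system $\Phi_\mu'(u)=0$, $\Phi_\mu(u)=c$ for even functionals $\Phi_\mu=I_1-\mu I_2$, with no assumption on the fibering maps. Under a Palais-Smale condition, every finite bar in the persistent homology of the sublevel sets generates two monotone, locally Lipschitz energy curves. For concave-convex functionals we obtain infinitely many solutions at \emph{every} level $c\in\R$, and we prove that the two curves always meet. Ramos Quoirin, Siciliano and Silva conjectured such a meeting for the $n$-th minimax curves of the concave-convex $p$-Laplacian problem, which were known only above a threshold $c^*$. Defining these curves by the cohomological index, we prove the conjecture for all large $n$, and for every $n$ after modifying the curves away from $c=0$. We also find the exact order of growth of the meeting points. An example shows that in the abstract setting the modification cannot be avoided.
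\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many elliptic problems with a parameter can be written as $\Phi_\mu'(u)=0$, with $\Phi_\mu=I_1-\mu I_2$. Instead of fixing $\mu$, one may prescribe the energy and regard $\mu$ as an unknown. This leads to the system
\begin{equation}\label{ef}
\Phi_\mu'(u)=0,\qquad \Phi_\mu(u)=c.
\end{equation}
Throughout, $X$ is a real Banach space, $X_*:=X\setminus\{0\}$, the functionals $I_1,I_2\in C^1(X_*)$ are even, and $I_2>0$. We write $K(\mu,c)$ for the set of $u\in X_*$ solving \eqref{ef}, and
$$\cS:=\{(\mu,c)\in\R^2: K(\mu,c)\neq\emptyset\}.$$
The model we have in mind is the concave-convex problem
\begin{equation}\label{cc}
-\Delta_pu=\mu|u|^{q-2}u+|u|^{r-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^d$ is a bounded domain and $1<q<p<r<p^*$.

Ramos Quoirin, Siciliano and Silva \cite{RSS} treated \eqref{ef} by means of Il'yasov's generalized Rayleigh quotient \cite{I},
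\begin{equation}\label{f}
f_c(u):=\frac{I_1(u)-c}{I_2(u)},\qquad f_c'(u)=\frac{\Phi'_{f_c(u)}(u)}{I_2(u)},
\end{equation}
whose critical points at the level $\mu$ form $K(\mu,c)$. Their main results \cite[Theorems 1.2 and 1.4]{RSS} assume that every fibering map $t\mapsto f_c(tu)$ has exactly one nondegenerate local minimum, or that each has exactly one nondegenerate local maximum. Ljusternik-Schnirelman theory on the unit sphere then gives a sequence of monotone \emph{energy curves} in $\cS$. For \eqref{cc} there are two such sequences, and both stop at a level $c^*<0$ below which the fibering assumption fails. At the end of \cite[Section 2.2]{RSS} it is conjectured that the $n$-th curves of the two sequences meet.

The method has been extended to nonhomogeneous nonlinearities by Leite, Ramos Quoirin and Silva \cite{LRS}, and to sign-changing weights by Perera, Ramos Quoirin and Silva \cite{PRS}. The existence theorems of these papers again require $c$ to lie above such a threshold. A linking theorem was applied directly to $f_c$, for indefinite problems, in \cite{ISS}. For fixed $\mu$, multiplicity for \eqref{cc} goes back to \cite{ABC,BW}, and continua of radial solutions in balls and annuli were found in \cite{AGP,BM}.

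Here we remove both the fibering assumption and the threshold, and we follow the curves until they meet.

\subsection{Main abstract results}
Let $\cI\subset\R$ be an open interval. Our only hypothesis is the following one:
\begin{enumerate}[label=(PS),ref=PS]
\item\label{PS} If $\mu_j\to\mu\in\R$, $\Phi_{\mu_j}(u_j)=c_j\to c\in\cI$ and $\|u_j\|\,\|\Phi'_{\mu_j}(u_j)\|=o(1+I_2(u_j))$, then a subsequence of $\{u_j\}$ converges in $X_*$.
\end{enumerate}
For a symmetric set $O\subset X_*$, let $H_k(O)$ be the singular homology of $O/\{\pm1\}$ with coefficients in $\Z_2$. Put
$$U(\mu,c):=\{u\in X_*:\Phi_\mu(u)<c\}=\{f_c<\mu\}.$$
Fix $k\ge0$ and $c$, let $V_s:=H_k(U(s,c))$, and denote by $z_t$ the image in $V_t$ of $z\in V_s$, $s\le t$. A rectangle $[a_1,a_2]\times[b_1,b_2]$ with $a_1<a_2<b_1<b_2$ is \emph{occupied} at the level $c$ if there is $z\in V_{a_2}$ such that
\begin{equation}\label{occ}
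z_{b_2}=0\qquad\text{and}\qquad z_{b_1}\notin\operatorname{im}(V_{a_1}\to V_{b_1}).
\end{equation}
We call $(a,b)$, $a<b$, a \emph{$k$-pair} at the level $c$ if all small squares centred at $(a,b)$ are occupied. Informally, a $k$-dimensional class is born at $\mu=a$ and dies at $\mu=b$.

\begin{theorem}\label{T1}
Assume \eqref{PS} and let $c\in\cI$. Every occupied rectangle contains a $k$-pair. If $(a,b)$ is a $k$-pair, then \eqref{ef} is solvable both for $\mu=a$ and for $\mu=b$.
\end{theorem}

\subsection{Energy curves}
For $(\mu,c)\in\cS$ with $c\in\cI$, let $J(\mu,c)$ be the convex hull of $\{1/I_2(u):u\in K(\mu,c)\}$. By \eqref{PS} it is a compact interval in $(0,\infty)$.

\begin{theorem}\label{T2}
Assume \eqref{PS} and let $(a,b)$ be a $k$-pair at the level $c_0\in\cI$. There exist $\bar c\in[\inf\cI,c_0)$ and strictly decreasing, locally Lipschitz maps $\mu^\pm:(\bar c,c_0]\to\R$, with $\mu^+(c_0)=a$ and $\mu^-(c_0)=b$, such that:
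\begin{enumerate}
\item $(\mu^+(c),\mu^-(c))$ is a $k$-pair at the level $c$, for every $c$. In particular both curves lie in $\cS$. Moreover $-\frac{d}{dc}\mu^\pm(c)\in J(\mu^\pm(c),c)$ for a.e.\ $c$.
\item Either $\bar c=\inf\cI$, or $\mu^-(c)\to+\infty$ as $c\downarrow\bar c$, or the curves \emph{meet}: they extend to Lipschitz maps on $[\bar c,c_0]\subset\cI$ with $\mu^+(\bar c)=\mu^-(\bar c)=:\bar\mu$, and $(\bar\mu,\bar c)\in\cS$.
\item If the curves meet, then the solutions \emph{coalesce}: for every $\varepsilon>0$ and all $c>\bar c$ close enough to $\bar c$, some connected component of the open $\varepsilon$-neighbourhood of $K(\bar\mu,\bar c)$ intersects both $K(\mu^+(c),c)$ and $K(\mu^-(c),c)$.
\end{enumerate}
\end{theorem}

By (3), a meeting is more than an accidental crossing in the plane. For instance, if $K(\bar\mu,\bar c)$ is finite, then along some sequence $c_j\downarrow\bar c$ a solution on one curve and a solution on the other converge to the same limit.

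The language comes from persistent homology. Pairings of critical values go back to Barannikov \cite{Ba}. Condition \eqref{occ} expresses the positivity of the rectangle measure of \cite{CSGO}, Lemma \ref{box} below is a version of the box lemma of \cite{CEH}, and curves of pairs are the vines of \cite{CEM}; see also \cite{BMS,BC}. We need no tameness or genericity. The slope condition in (1), whose proof is in the spirit of non-characteristic deformations \cite{KS}, is what will force the curves to meet.

\subsection{Concave-convex functionals}
Let $X$ be infinite-dimensional and uniformly convex, let $1<\alpha<\eta<\beta$, and consider
\begin{equation}\label{class}
\Phi_\mu(u)=\frac1\eta N(u)-\frac\mu\alpha A(u)-\frac1\beta B(u).
\end{equation}
Here $N,A,B\in C^1(X)$ are even, vanish at $0$, are positive on $X_*$, and satisfy:
\begin{enumerate}[label=(C\arabic*),ref=C\arabic*]
\item\label{C1} $N$ is $\eta$-homogeneous, $A$ is $\alpha$-homogeneous, and $N(u)\ge C^{-1}\|u\|^\eta$.
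\item\label{C2} $A'$ and $B'$ map weakly convergent sequences to strongly convergent ones, and
$$(N'(u)-N'(v))(u-v)\ge C^{-1}(\|u\|^{\eta-1}-\|v\|^{\eta-1})(\|u\|-\|v\|).$$
\item\label{C3} $B'(u)u\ge\beta B(u)$ for all $u$, and $B'(u)u=o(\|u\|^\eta)$ as $u\to0$.
\end{enumerate}
The class of \cite[Section 5]{RSS} is the case where $B$ is $\beta$-homogeneous. In general the fibering maps may have many critical points.

\begin{theorem}\label{T3}
Assume \eqref{C1}--\eqref{C3}.
\begin{enumerate}
\item For every $c\in\R$ there is a sequence $\mu_n\to+\infty$ with $K(\mu_n,c)\ne\emptyset$.
\item Condition \eqref{PS} holds with $\cI=(-\infty,0)$. If $c<0$, then $\mu_n$ can be chosen, for large $n$, as the upper end of an $(n-1)$-pair at the level $c$.
\item The two curves issuing from any pair at a negative level meet.
\end{enumerate}
\end{theorem}

Suppose now that $B$ is $\beta$-homogeneous. For $c>c^*$ the map $t\mapsto f_c(tu)$ has a unique local maximum value $\Lambda^-(c,u)$, and for $c^*<c<0$ it has a unique local minimum value $\Lambda^+(c,u)$. Both extend continuously to $c=c^*$; see Section \ref{sec:hom}. For a symmetric set $O$ let $\omega:H_k(O)\to\Z_2$ be the evaluation of the $k$-th power of the first Stiefel-Whitney class of $O\to O/\{\pm1\}$. For a continuous, even, $0$-homogeneous $F:X_*\to\R$ put
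$$\ell_n(F):=\inf\{s:\omega\not\equiv0\text{ on }H_{n-1}(\{F<s\})\},\qquad \lambda_n^\pm(c):=\ell_n(\Lambda^\pm(c,\cdot)).$$
These are the minimax values of \cite{RSS}, with the cohomological index of Fadell and Rabinowitz \cite{FR} in place of the genus. For $n=1$ both definitions give $\inf\Lambda^\pm(c,\cdot)$.

\begin{theorem}\label{T4}
Assume \eqref{C1} and \eqref{C2}, with $B$ $\beta$-homogeneous. For every $n\ge1$ there exist $\hat c_n\in[c^*,0)$, $c_n<\hat c_n$, and strictly decreasing, locally Lipschitz maps
$$\mu_n^+:[c_n,0)\to(0,\infty),\qquad\mu_n^-:[c_n,\infty)\to\R,$$
whose curves $\{(\mu_n^\pm(c),c)\}$ lie in $\cS$, such that:
\begin{enumerate}
\item $\mu_n^\pm(c)=\lambda_n^\pm(c)$ for $c\ge\hat c_n$. Moreover $\mu_n^+(c)\to0$ as $c\to0^-$, and $\mu_n^-(c)\to-\infty$ as $c\to+\infty$.
\item $\mu_n^+<\mu_n^-$ on $(c_n,0)$, and $\mu_n^+(c_n)=\mu_n^-(c_n)=:\mu_n^*$. The solutions coalesce at $(\mu_n^*,c_n)$.
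\item $\mu_n^*\to+\infty$ and $c_n\to-\infty$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

One would like to take $\hat c_n=c^*$. For \eqref{cc} we do so for all large $n$. In the abstract class it is not always possible, even for the ground state curves.

\begin{proposition}\label{P5}
There is a functional satisfying the assumptions of Theorem \ref{T4} such that $\lambda_1^+(c^*)<\lambda_1^-(c^*)$, while some neighbourhood of $(\lambda_1^-(c^*),c^*)$ contains no point of $\cS$ with $c<c^*$.
\end{proposition}

\subsection*{Outline of the paper}
Section \ref{sec:app} states the applications. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{sec:abs}, and Theorem \ref{T3} in Section \ref{sec:class}. Section \ref{sec:hom} deals with the homogeneous case and with \eqref{cc}. The Appendix contains a standard deformation lemma.

\subsection*{Notation}
\begin{itemize}
\item $C$ is a positive constant which may vary from line to line, and $x\asymp y$ means $C^{-1}y\le x\le Cy$.
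\item $p^*=dp/(d-p)$ if $p<d$, and $p^*=\infty$ otherwise.
\item Odd maps and odd homotopies act on $H_k$ as usual, and odd maps preserve $\omega$.
\item $\omega$ is an isomorphism on $H_k(\R^m\setminus\{0\})$ for $k<m$, and this group vanishes for $k\ge m$.
\end{itemize}

\section{Applications to elliptic problems}\label{sec:app}

\subsection{A general superlinear term}
Let $1<q<p<r<p^*$ and consider
\begin{equation}\label{gen}
-\Delta_pu=\mu|u|^{q-2}u+g(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
We assume that $g$ is odd and continuous, that $|g(s)|\le C(1+|s|^{r-1})$, and that $g(s)=o(|s|^{p-1})$ as $s\to0$. We also assume that $0<\beta G(s)\le g(s)s$ for $s\ne0$ and some $\beta>p$, where $G(s)=\int_0^sg$.

\begin{theorem}\label{A1}
For every $c\in\R$ there is a sequence $\mu_n\to+\infty$ such that \eqref{gen} with $\mu=\mu_n$ has weak solutions $\pm u_n\neq0$ of energy $c$. If $c<0$, then for large $n$ the point $(\mu_n,c)$ lies on one of two energy curves which meet at a lower level.
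\end{theorem}

No monotonicity condition is imposed on $g$, in contrast with \cite{LRS}.

\subsection{The concave-convex problem}

\begin{theorem}\label{A2}
Let $\Omega$ be any bounded domain and $1<q<p<r<p^*$. Theorem \ref{T4} holds for \eqref{cc}, and in addition:
\begin{enumerate}
\item One can take $\hat c_n=c^*$ for all large $n$. Thus the whole minimax curves $\lambda_n^+$ and $\lambda_n^-$ can be continued in $\cS$ until they meet.
\item The meeting points satisfy, with constants independent of $n$,
$$\mu_n^*\asymp n^{\frac{p(r-q)}{d(r-p)}},\qquad -c_n\asymp n^{\frac{pr}{d(r-p)}}.$$
\item For every $c<0$, both sequences $\mu_n^+(c)<\mu_n^-(c)$ are defined for large $n$ and tend to $+\infty$.
\end{enumerate}
\end{theorem}

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=latex,scale=0.85]
\draw[->] (-1.5,0) -- (7.2,0) node[below] {$\mu$};
\draw[->] (0,-2.9) -- (0,2) node[left] {$c$};
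\draw[dashed] (0,-0.8) node[left] {$c^*$} -- (7,-0.8);
\draw[red,thick] (0,0) .. controls (1.2,-0.1) and (2.2,-0.7) .. (3,-1.3);
\draw[blue,thick] (-1.5,1.1) .. controls (1,0.6) and (2.2,-0.7) .. (3,-1.3);
\draw[red,thick] (0,0) .. controls (2.8,-0.1) and (5,-1.7) .. (6.2,-2.7);
\draw[blue,thick] (-1.5,1.6) .. controls (2.5,1.3) and (5,-1.7) .. (6.2,-2.7);
\fill (3,-1.3) circle (1.6pt) node[below] {\small $(\mu_1^*,c_1)$};
\fill (6.2,-2.7) circle (1.6pt) node[right] {\small $(\mu_n^*,c_n)$};
\end{tikzpicture}
\caption{The curves $\mu_n^+$ (red) and $\mu_n^-$ (blue). The results of \cite{RSS} concern the region above the dashed line.}
\end{figure}

\begin{remark}
We do not know whether Theorem \ref{A2} (1) holds for the finitely many remaining $n$, or for the values defined by the genus. The curves lie in the $(\mu,c)$-plane, and we do not claim that they lift to continua of solutions. The Schr\"odinger-Poisson problem of \cite{RSS} is not treated here.
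\end{remark}

\section{Proof of the abstract results}\label{sec:abs}

We assume \eqref{PS} throughout this section. Note that $\partial_cf_c=-1/I_2$.

\subsection{Proof of Theorem \ref{T1}}
It is immediate from \eqref{occ} that a rectangle in $\{a<b\}$ containing an occupied rectangle is occupied. We claim that if an occupied rectangle is cut in two, one of the parts is occupied. Let $z$ satisfy \eqref{occ}.

Suppose first that we cut at $a\in(a_1,a_2)$. If $z_{b_1}$ does not come from $V_a$, then $z$ works for $[a,a_2]\times[b_1,b_2]$. Otherwise $z_{b_1}=y_{b_1}$ with $y\in V_a$, and $y$ works for $[a_1,a]\times[b_1,b_2]$.

Suppose next that we cut at $b\in(b_1,b_2)$. If $z_b$ does not come from $V_{a_1}$, then $z$ works for $[a_1,a_2]\times[b,b_2]$. Otherwise $z_b=y_b$ with $y\in V_{a_1}$, and $z-y_{a_2}$ works for $[a_1,a_2]\times[b_1,b]$.

Repeated bisection gives nested occupied rectangles shrinking to a point, and this point is a $k$-pair.

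If $K(\mu,c)=\emptyset$, then by \eqref{PS} and \eqref{f} the quantity $\|u\|\|f_c'(u)\|$ is bounded away from zero on $\{|f_c-\mu|\le\varepsilon\}$ for small $\varepsilon$. By Lemma \ref{field} (ii), $V_{\mu-\varepsilon}\to V_{\mu+\varepsilon}$ is an isomorphism. For a $k$-pair $(a,b)$, condition \eqref{occ} shows that this map is not onto when $\mu=a$ and not injective when $\mu=b$. \qed

\subsection{Proof of Theorem \ref{T2}}
The next lemma moves occupied rectangles from one level to another.

\begin{lemma}\label{box}
Let $c_0\in\cI$, $a<b$ and $0<m_i<M_i$ for $i=1,2$. Suppose that $m_1<1/I_2<M_1$ on $K(a,c_0)$ and $m_2<1/I_2<M_2$ on $K(b,c_0)$. For $h\in\R$ let $\underline h_i\le\overline h_i$ be the numbers $m_ih,M_ih$ in increasing order. There is $\delta>0$ with the following property. If $c$ and $c'=c-h$ are within $\delta$ of $c_0$, and $[a_1,a_2]\times[b_1,b_2]$ lies within $\delta$ of $(a,b)$ and is occupied at the level $c$, then
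$$[a_1+\underline h_1,a_2+\overline h_1]\times[b_1+\underline h_2,b_2+\overline h_2]$$
is occupied at the level $c'$.
\end{lemma}

\begin{proof}
Write $s_1=a$ and $s_2=b$. By \eqref{PS} there are $\delta_0,\nu>0$ such that $\|u\|\|f_c'(u)\|>\nu(1+1/I_2(u))$ on
$$Z:=\bigcup_{i=1,2}\{(c,u):|c-c_0|\le\delta_0,\ |f_c(u)-s_i|\le\delta_0,\ 1/I_2(u)\notin(m_i,M_i)\}.$$
A multiple of the field of Lemma \ref{field} (i) is an odd field $W(c,u)$ with $\|W\|\le C\|u\|$, $f_c'W\le0$ everywhere, and $f_c'W\le-(1+m_1+m_2)(1+1/I_2)$ on $Z$.

Let $c(t)$, $0\le t\le|h|$, run from $c$ to $c'$ with unit speed, and let $\Psi_{c,c'}$ be the time-$|h|$ map of $\dot u=W(c(t),u)$. Along a trajectory,
$$\frac d{dt}f_{c(t)}(u)=\frac{\operatorname{sgn}h}{I_2(u)}+f_{c(t)}'(u)W.$$
Whenever $|f_{c(t)}(u)-s_i|\le\delta_0$, this is less than $M_i$ if $h>0$, and less than $-m_i$ if $h<0$. Hence, if $|\mu-s_i|\le\delta_0/2$ and $\delta$ is small, a trajectory starting with $f_c(u)<\mu$ never reaches the value $\mu+t\,\overline h_i/|h|$. Applying this in both directions,
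$$\Psi_{c,c'}\,U(\mu,c)\subset U(\mu+\overline h_i,c'),\qquad\Psi_{c',c}\,U(\mu,c')\subset U(\mu-\underline h_i,c).$$
As $c''$ runs from $c$ to $c'$, the maps $\Psi_{c'',c}\Psi_{c,c''}$ form an odd homotopy from the identity to $\Psi_{c',c}\Psi_{c,c'}$. It maps $U(a_2,c)$ into $U(a_2+\overline h_1-\underline h_1,c)$, which is contained in $U(b_1,c)$ for small $\delta$.

Let $z$ satisfy \eqref{occ} at the level $c$. Then $z':=\Psi_{c,c'}z$ is a class of $U(a_2+\overline h_1,c')$ which vanishes in $U(b_2+\overline h_2,c')$. Suppose that $z'$ agrees in $U(b_1+\underline h_2,c')$ with a class $y$ of $U(a_1+\underline h_1,c')$. Applying $\Psi_{c',c}$, we find that $z$ agrees in $U(b_1,c)$ with the class $\Psi_{c',c}y$ of $U(a_1,c)$. This contradicts \eqref{occ}.
\end{proof}

We shall use Haddad's viability theorem (\cite{H}, see also \cite[Chapter 4]{AC}), which reads as follows. \emph{Let $P\subset\R^3$ be locally compact, and let $\Gamma$ be an upper semicontinuous map from $P$ to the nonempty compact convex subsets of $\R^3$. Suppose that for each $x\in P$ there are $x_j\in P$ and $h_j\downarrow0$ such that $(x_j-x)/h_j$ converges to a point of $\Gamma(x)$. Then each point of $P$ is the initial point of an absolutely continuous curve $x:[0,T]\to P$, $T>0$, with $\dot x\in\Gamma(x)$ a.e.}

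\smallskip
\emph{Proof of (1) and (2).} Let $P$ be the set of $(c,a,b)$ such that $c\in\cI$ and $(a,b)$ is a $k$-pair at the level $c$. Put
$$\Gamma(c,a,b):=\{-1\}\times J(a,c)\times J(b,c).$$
By Theorem \ref{T1} and \eqref{PS}, $\Gamma$ is upper semicontinuous with nonempty compact convex values.

Suppose that $(c_j,a_j,b_j)\in P$ converges to $(c,a,b)$, with $c\in\cI$ and $a<b$. For large $j$, Lemma \ref{box} carries a small square around $(a_j,b_j)$ at the level $c_j$ into any prescribed square around $(a,b)$ at the level $c$. So $P$ is closed in $\{c\in\cI,\ a<b\}$, and in particular it is locally compact.

Next let $(c,a,b)\in P$, and choose $(m_1,M_1)$ and $(m_2,M_2)$ slightly larger than $J(a,c)$ and $J(b,c)$. For small $h>0$, apply Lemma \ref{box} to the square of half-side $h^2$ around $(a,b)$, and then Theorem \ref{T1}. We get $(c-h,a',b')\in P$ with
$$\frac{a'-a}h\in[m_1-h,M_1+h],\qquad\frac{b'-b}h\in[m_2-h,M_2+h].$$
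Shrinking the intervals and letting $h\to0$ gives the tangency condition.

By the viability theorem and Zorn's lemma there is a maximal curve $(c,\mu^+(c),\mu^-(c))\in P$, $\bar c<c\le c_0$, satisfying (1). Since $J$ is locally bounded and consists of positive numbers, the maps $\mu^\pm$ are locally Lipschitz and strictly decreasing. If $\bar c>\inf\cI$ and $\mu^-$ is bounded, they are Lipschitz up to $\bar c$, and their end points lie in $\cS$ by \eqref{PS}. If these end points were distinct, they would give a point of $P$, and the curve could be prolonged. This proves (2).

\smallskip
\emph{Proof of (3).} Let $K_\varepsilon$ be the open $\varepsilon$-neighbourhood of the compact set $K(\bar\mu,\bar c)$. We may assume that $\varepsilon$ is small. There is $\tau>0$ such that a curve with $\|\dot u\|\le\|u\|$ needs time at least $\tau$ to pass between $K_{\varepsilon/2}$ and the complement of $K_\varepsilon$. By \eqref{PS} there are $\nu,\delta>0$, with $4\delta<\nu\tau$, such that
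$$\|u\|\|f_c'(u)\|>\nu\quad\text{if }|c-\bar c|\le\delta,\ |f_c(u)-\bar\mu|\le\delta,\ u\notin K_{\varepsilon/2}.$$
Fix $c\in(\bar c,\bar c+\delta)$ such that $a:=\mu^+(c)$ and $b:=\mu^-(c)$ lie in $(\bar\mu-\delta,\bar\mu+\delta)$. Write $f=f_c$ and $\Sigma=\{|f-\bar\mu|\le\delta\}$. Let $O_1$ be the union of the components of $K_\varepsilon$ which meet $K(a,c)$, and let $O_2$ be the union of the others. These sets are open, symmetric and disjoint, and $K(a,c)\subset O_1$.

Suppose that (3) fails at $c$, so that $K(b,c)\subset O_2$. Take $\rho>0$ so small that $[a-\rho,a+\rho]$ and $[b-\rho,b+\rho]$ are disjoint subsets of $(\bar\mu-\delta,\bar\mu+\delta)$ and, by \eqref{PS}, $\|u\|\|f'(u)\|>\nu'$ for some $\nu'>0$ on
$$Z:=(\{|f-a|\le\rho\}\setminus O_1)\cup(\{|f-b|\le\rho\}\setminus O_2).$$
The average of two fields from Lemma \ref{field} (i) is an odd field $W$ with $\|W\|\le\|u\|$ and $f'W\le0$ everywhere, $f'W\le-\nu/2$ on $\Sigma\setminus K_{\varepsilon/2}$, and $f'W\le-\nu'/2$ on $Z$. Let $\varphi$ be its time-$T$ map, where $T>\max\{\tau,4\rho/\nu'\}$.

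An orbit which stays in $\Sigma$ during $[0,T]$ spends time at most $4\delta/\nu<\tau$ outside $K_{\varepsilon/2}$. It therefore lies in $K_\varepsilon$, hence entirely in $O_1$ or entirely in $O_2$. Consequently
\begin{gather*}
\varphi(\{f<b+\rho\})\subset\{f<a-\rho\}\cup(O_1\cap\{f<b-\rho\})\cup O_2,\\
\varphi(\{f<a+\rho\})\cap O_2\subset\{f<a-\rho\}.
\end{gather*}

Let $z$ be a cycle in $\{f<a+\rho\}$ with $z=\partial w$ in $\{f<b+\rho\}$. Apply $\varphi$ and subdivide, keeping the same names. Then $w=w_0+w_1+w_2$, with the three chains carried by the three open sets above, in that order. We have $\partial w_2=z+\partial w_0+\partial w_1$. A simplex occurring in $\partial w_2$ lies in $O_2$, so it does not occur in $\partial w_1$. Thus it occurs in $z$ or in $\partial w_0$, and in both cases it lies in $\{f<a-\rho\}$. So $z$ is homologous in $\{f<b-\rho\}$, through $w_0+w_1$, to the cycle $\partial w_2$ of $\{f<a-\rho\}$. The square of half-side $\rho$ around $(a,b)$ is therefore not occupied, a contradiction. \qed

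\section{A class of concave-convex functionals}\label{sec:class}

In this section $\Phi_\mu$ is given by \eqref{class} and \eqref{C1}--\eqref{C3} hold. Thus $I_2=A/\alpha$. By continuity and homogeneity, $N(u)\asymp\|u\|^\eta$ and $A(u)\le C\|u\|^\alpha$. By \eqref{C2}, $A$ and $B$ are weakly sequentially continuous. By \eqref{C3}, $B(tu)\ge t^\beta B(u)$ for $t\ge1$. We set
$$\theta:=1-\frac\alpha\eta,\qquad\widetilde B(u):=\frac1\beta B'(u)u\ge B(u),\qquad R(u):=\frac{N(u)^{\alpha/\eta}}{A(u)},\qquad R_n:=\ell_n(R).$$
The functional $R$ is $0$-homogeneous and $\inf R>0$. Since $X$ is reflexive and $A,B>0$ on $X_*$,
\begin{equation}\label{weak}
\text{if }N(w_j)=1,\text{ then}\quad R(w_j)\to\infty\iff w_j\rightharpoonup0\iff B(w_j)\to0.
\end{equation}

\begin{lemma}\label{comp}
Let $\mu_j\to\mu$, $\Phi_{\mu_j}(u_j)=c_j\to c$ and $\|u_j\|\|\Phi_{\mu_j}'(u_j)\|=o(1+I_2(u_j))$, with $u_j\in X_*$. Then a subsequence converges in $X$. The limit is nonzero if $c\ne0$. It is also nonzero if $c_j\equiv0$, $\mu>0$ and $\|u_j\|\|\Phi_{\mu_j}'(u_j)\|=o(I_2(u_j))$.
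\end{lemma}

\begin{proof}
We have
$$c_j+o(1+A(u_j))=\Phi_{\mu_j}(u_j)-\tfrac1\beta\Phi_{\mu_j}'(u_j)u_j\ge\big(\tfrac1\eta-\tfrac1\beta\big)N(u_j)-CA(u_j),$$
so $\{u_j\}$ is bounded, and we may assume that $u_j\rightharpoonup u$. If no subsequence tends to $0$ strongly, then $\Phi'_{\mu_j}(u_j)\to0$. In that case $(N'(u_j)-N'(u))(u_j-u)\to0$, so $\|u_j\|\to\|u\|$ by \eqref{C2}, and $u_j\to u$ by uniform convexity.

If $u_j\to0$, then $c=0$ and $B(u_j)\le\widetilde B(u_j)=o(N(u_j))$. Under the last set of assumptions, $\Phi_{\mu_j}(u_j)=0$ gives $N(u_j)/A(u_j)\to\mu\eta/\alpha$, while $\Phi'_{\mu_j}(u_j)u_j=o(A(u_j))$ gives $N(u_j)/A(u_j)\to\mu$. This is impossible.
\end{proof}

Call an inclusion $O\subset O'$ \emph{simple} if, for all $k$, every class of $H_k(O)$ with $\omega=0$ vanishes in $H_k(O')$. This is the case if the inclusion is oddly homotopic to a composition of odd maps $O\to\R^m\setminus\{0\}\to O'$. A simple inclusion stays simple when $O$ is made smaller or $O'$ larger.

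\begin{lemma}\label{fin}
For every $s$ there is $\sigma(s)<\infty$ such that $\{R<s\}\subset\{R<\sigma(s)\}$ is simple. Moreover $R_n\to\infty$.
\end{lemma}

\begin{proof}
The unit vectors of $\{R<s\}$ lie in a set $\{\|u\|\le1,\ A(u)\ge\delta\}$ with $\delta>0$. This set is weakly compact by the Eberlein-\v Smulian theorem, and it does not contain $0$. So there is a continuous linear surjection $L:X\to\R^m$ with $|Lu|\ge\|u\|$ on $\{R<s\}$. Let $L^\dagger$ be a linear right inverse. The segments from $u\in\{R<s\}$ to $L^\dagger Lu$, and the set $L^\dagger(\R^m\setminus\{0\})$, lie in a cone $\{0<\|v\|\le C|Lv|\}$. By \eqref{weak}, $R$ is bounded on this cone, which gives the first claim. The odd map $L$ also shows that $R_n\ge s$ for $n>m$.
\end{proof}

The next lemma is the reason why the curves meet.

\begin{lemma}\label{slope}
If $c<0$ and $u\in K(\mu,c)$, then
\begin{equation}\label{key}
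|c|+\big(\tfrac1\eta-\tfrac1\beta\big)\widetilde B(u)\le\theta\mu I_2(u).
\end{equation}
Moreover $\mu_j|c_j|^{-\theta}\to+\infty$ whenever $(\mu_j,c_j)\in\cS$ and $c_j\to-\infty$.
\end{lemma}

\begin{proof}
From $N=\mu A+\widetilde B$ we get $c=-\theta\mu I_2+\widetilde B/\eta-B/\beta$, and \eqref{key} follows. Hence $\mu>0$, $N\asymp\mu A$, $|c|\le CN$ and $B\le N$ at $u$.

Let $u_j=t_jw_j\in K(\mu_j,c_j)$ with $N(w_j)=1$. Then $t_j^\eta\ge C^{-1}|c_j|\to\infty$ and $t_j^\beta B(w_j)\le B(u_j)\le t_j^\eta$. So $R(w_j)\to\infty$ by \eqref{weak}. Finally,
$$\mu_j\asymp\frac{N(u_j)}{A(u_j)}=t_j^{\eta\theta}R(w_j)\ge C^{-1}|c_j|^\theta R(w_j).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Condition \eqref{PS} on $(-\infty,0)$ is contained in Lemma \ref{comp}. For the existence statements we use a linking of fountain type (cf.\ \cite{BW}). Fix $c\in\R$, put $s:=2\alpha(1+|c|)R_n$, and fix $\rho>1$ such that
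$$\rho/\eta>1+|c|+4(1+|c|)\rho^{\alpha/\eta}.$$
Since $R_n\to\infty$, we have $\sup\{B(u):N(u)\le\rho,\ R(u)\ge R_n\}\to0$. Thus, for large $n$,
$$U(2s,c)\cap\{N=\rho\}\subset\{R<R_n\},\qquad\text{and}\quad U(0,c)\cap\{N\le\rho\}\subset\{R<R_n\}\ \text{ if }c<0.$$
The open sets
$$O_1:=U(2s,c)\cap(\{N<\rho\}\cup\{R<R_n\}),\qquad O_2:=U(2s,c)\cap(\{N>\rho\}\cup\{R<R_n\})$$
therefore cover $U(2s,c)$, and $U(0,c)\subset O_2$ if $c<0$. Their intersection lies in $\{R<R_n\}$, so $\omega=0$ on $H_{n-1}(O_1\cap O_2)$.

Choose an $(n-1)$-cycle $z$ in $\{N=1,\ R<2R_n\}$ with $\omega(z)=1$. By the choice of $s$ it lies in $U(s,c)\cap O_1$. By the Mayer-Vietoris sequence, $z$ is not homologous in $U(2s,c)$ to any cycle of $O_2$. For large $T$, the dilated cycle $Tz$ lies in $U(s,c)\cap O_2$. So $\zeta:=z+Tz$ is a cycle of $U(s,c)$ which is not homologous in $U(2s,c)$ to any cycle of $O_2$. It bounds a radial cylinder, which is compact and hence lies in $U(s',c)$ for some $s'>2s$.

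If $c<0$, the rectangle $[0,s]\times[2s,s']$ is thus occupied in degree $n-1$, and Theorem \ref{T1} gives a pair with upper end $\mu_n\ge2s$. If $c\ge0$, let $\mu_n\in[2s,s']$ be the infimum of the $\mu\ge s$ such that $\zeta$ bounds in $U(\mu,c)$. Were $K(\mu_n,c)$ empty, Lemmas \ref{comp} and \ref{field} (ii) would make $U(\mu_n-\varepsilon,c)\subset U(\mu_n+\varepsilon,c)$ an odd homotopy equivalence for small $\varepsilon$, contrary to the definition of $\mu_n$. Since $s\to\infty$ with $n$, this proves (1) and (2).

Now let $\mu^\pm$ be the curves issuing from a pair at a level $c_0<0$. By \eqref{key}, $J(\mu,c)\subset(0,\theta\mu/|c|]$. Theorem \ref{T2} (1) then shows that $c\mapsto\mu^\pm(c)|c|^{-\theta}$ is nondecreasing, so that
\begin{equation}\label{mono}
\mu^\pm(c)\le\mu^\pm(c_0)\,|c/c_0|^\theta\qquad\text{for }\bar c<c\le c_0.
\end{equation}
By the second part of Lemma \ref{slope}, $\bar c>-\infty$. By \eqref{mono} again, $\mu^-$ is bounded. Hence the curves meet. \qed

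\subsection{Proof of Theorem \ref{A1}}
On $X=W_0^{1,p}(\Omega)$, the functionals $N=\|\nabla u\|_p^p$, $A=\|u\|_q^q$ and $B=\beta\int_\Omega G(u)$ satisfy \eqref{C1}--\eqref{C3} with $\eta=p$ and $\alpha=q$. So Theorem \ref{T3} applies. \qed

\section{The homogeneous case}\label{sec:hom}

From now on $B$ is $\beta$-homogeneous. We set
$$Q:=\frac{N^{\beta/\eta}}B,\qquad\gamma:=\frac{\eta-\alpha}{\beta-\eta},\qquad E:=RQ^\gamma,\qquad E_n:=\ell_n(E).$$
We have $\inf Q>0$, and $Q\to\infty$ as $R\to\infty$ by \eqref{weak}. Hence $R\le CE$ and
\begin{equation}\label{gap}
\{E<s\}\subset\{R<o(s)\}\ \text{ as }s\to\infty,\qquad R_n=o(E_n)\ \text{ as }n\to\infty.
\end{equation}

We recall the fibering analysis of \cite[Section 5]{RSS}. For $N(w)=1$ and $\psi(t):=f_c(tw)$,
$$\psi(t)=\alpha R\,t^{-\alpha}\Big(\frac{t^\eta}\eta-\frac{t^\beta}{\beta Q}-c\Big),\qquad\psi'(t)=\alpha R\,t^{-\alpha-1}(\chi(t)+\alpha c),$$
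where $R=R(w)$, $Q=Q(w)$ and
$$\chi(t)=\theta t^\eta\Big(1-\frac\eta\beta\Big(\frac t{t_0}\Big)^{\beta-\eta}\Big),\qquad t_0^{\beta-\eta}=\frac{\eta-\alpha}{\beta-\alpha}\,Q.$$
The function $\chi$ increases on $(0,t_0)$ and then decreases to $-\infty$. Put $c(w):=-\chi(t_0)/\alpha$, a negative multiple of $t_0^\eta$, and $c^*:=\sup_wc(w)<0$. For $c\ge c(w)$ the map $\psi$ has exactly one critical point $t^-\ge t_0$. If also $c<0$, it has exactly one critical point $t^+\le t_0$. We set $\Lambda^\pm(c,w):=\psi(t^\pm)$ and extend $\Lambda^\pm$ by $0$-homogeneity. For $t\le t_0$ we have
\begin{equation}\label{low}
\psi(t)\ge\alpha R\,t^{-\alpha}\big((\tfrac1\eta-\tfrac1\beta)t^\eta-c\big).
\end{equation}
If $c(w)\le c<0$, then $t^+\asymp|c|^{1/\eta}$, $t^-\asymp t_0$ and $|c|\le Ct_0^\eta$. Since $\Lambda^-\ge\psi(t_0)$, it follows that
\begin{equation}\label{est}
\Lambda^+(c,w)\asymp|c|^\theta R(w),\qquad\Lambda^-(c,w)\asymp E(w),
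\end{equation}
with constants depending only on $\alpha,\eta,\beta$. The second estimate also holds for $c=0$.

\begin{lemma}\label{LS}
The maps $\lambda_n^+$ on $[c^*,0)$ and $\lambda_n^-$ on $[c^*,\infty)$ are strictly decreasing and locally Lipschitz, and their curves lie in $\cS$. Moreover $\lambda_n^+(c)\to0$ as $c\to0^-$, and $\lambda_n^-(c)\to-\infty$ as $c\to+\infty$.
\end{lemma}

\begin{proof}
The argument is that of \cite{RSS}. For $c>c^*$ the maps $\Lambda^\pm$ are $C^1$, and with $v=t^\pm w$,
$$\partial_c\Lambda^\pm=-1/I_2(v),\qquad\|w\|\|\partial_u\Lambda^\pm(c,w)\|=\|v\|\|f_c'(v)\|.$$
Let $c$ range in a compact subinterval $[c',c'']$ of the domain, and let $s>\lambda_n^\pm(c')$. By \eqref{low} and \eqref{est}, $\Lambda^\pm\to+\infty$ as $w\rightharpoonup0$, uniformly in $c$. So $R$ and $Q$ are bounded on $\{\Lambda^\pm(c'',\cdot)<s\}$, a set which contains all the sublevel sets that matter. On this set $\Lambda^\pm$ is bounded, and $t^\pm$ and $I_2(v)$ stay in a compact subset of $(0,\infty)$. Hence $\lambda_n^\pm$ is finite, and its difference quotients lie between two negative constants.

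Let $c>c^*$. By Lemma \ref{field} (ii) and the definition of $\ell_n$, there are $w_j$ with $\Lambda^\pm(c,w_j)\to\lambda_n^\pm(c)$ and $\|v_j\|\|f_c'(v_j)\|\to0$. The $v_j$ stay away from $0$, so by Lemma \ref{comp} a subsequence converges to a solution of the form $t^\pm w$. The case $c=c^*$ follows from \eqref{PS}.

The first limit follows from \eqref{est}. For the second, note that $\max_t\psi\to-\infty$ as $c\to+\infty$, uniformly for $w$ in an $n$-dimensional subspace.
\end{proof}

We next give a criterion for the two minimax values to form a pair. Fix $c\in[c^*,0)$ and write $P^\pm_\mu:=\{\Lambda^\pm(c,\cdot)<\mu\}$, so that $P_\mu^-\subset P_\mu^+$.

\begin{lemma}\label{crit}
Let $a=\lambda_n^+(c)<b=\lambda_n^-(c)$. Suppose that the inclusions
$$\text{\rm(i)}\ \ P^+_{2a}\cup P^-_{2b}\subset P^+_b,\qquad\qquad\text{\rm(ii)}\ \ P^-_a\subset P^+_{a/2}\cap P^-_{b/2}$$
hold and are simple. Then $(a,b)$ is an $(n-1)$-pair at the level $c$.
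\end{lemma}

\begin{proof}
Let $k=n-1$. We cover $U=U(\mu,c)$ by the open sets
$$U^{\rm in}:=\{tw\in U:t<t^-\},\qquad U^{\rm out}:=\{tw\in U:t>t^-\text{ or }w\in P_\mu^-\}.$$
The sets $U^{\rm in}$, $U^{\rm in}\cap U^{\rm out}$ and $U^{\rm out}$ lie in the cones $P^+_\mu$, $P^-_\mu$ and $X_*$ respectively, and each meets every ray of its cone in a nonempty interval. A partition of unity gives an even continuous selection from these intervals, so the three inclusions are odd homotopy equivalences. By excision and the exact sequence of $(U,U^{\rm out})$,
$$\ker\big(H_k(U)\to H_k(X_*)\big)\cong H_k(U,U^{\rm out})\cong H_k(P_\mu^+,P_\mu^-)=:Y_\mu,$$
naturally in $\mu$. A class of $V_{a_1}$ whose image lies in such a kernel lies in the kernel itself. It therefore suffices to verify \eqref{occ} for the spaces $Y_\mu$ and the square of small half-side $\varepsilon$ around $(a,b)$.

Choose $z\in H_k(P^+_{a+\varepsilon})$ and $z'\in H_k(P^-_{b+\varepsilon})$ with $\omega(z)=\omega(z')=1$. By (i), $z=z'$ in $H_k(P^+_{b+\varepsilon})$, so $z$ vanishes in $Y_{b+\varepsilon}$.

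Suppose that $z$ agrees in $Y_{b-\varepsilon}$ with some $y\in Y_{a-\varepsilon}$. The class $\partial y\in H_{k-1}(P^-_{a-\varepsilon})$ vanishes in $P^+_{a-\varepsilon}$, so $\omega(\partial y)=0$. By (ii) it vanishes in $O:=P^+_{a-\varepsilon}\cap P^-_{b-\varepsilon}$. Hence the image of $y$ in $H_k(P^+_{a-\varepsilon},O)$ comes from some $y'\in H_k(P^+_{a-\varepsilon})$. Then $z-y'$ vanishes in $Y_{b-\varepsilon}$, so it comes from some $y''\in H_k(P^-_{b-\varepsilon})$. By the definition of $a$ and $b$ we have $\omega(y')=\omega(y'')=0$. Thus $\omega(z)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
Call $\hat c\in[c^*,0)$ \emph{admissible} if $\lambda_n^+(\hat c)<\lambda_n^-(0)$ and $(\lambda_n^+(\hat c),\lambda_n^-(\hat c))$ is an $(n-1)$-pair at the level $\hat c$.

Every $c<0$ close to $0$ is admissible. Indeed, by \eqref{est}, $a\asymp|c|^\theta R_n\to0$ and $b\asymp E_n$. Thus $P_a^-=\emptyset$ for small $|c|$, and (ii) is trivial. Also $P^+_{2a}\cup P^-_{2b}\subset\{R<s\}$ with $s=C(R_n+E_n)$ independent of $c$, and $\{R<\sigma(s)\}\subset P_b^+$ for small $|c|$. So (i) follows from Lemma \ref{fin}.

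Let $\hat c_n$ be any admissible level. Define $\mu_n^\pm=\lambda_n^\pm$ for $c\ge\hat c_n$, and continue these maps below $\hat c_n$ by Theorem \ref{T2}. By Theorem \ref{T3} (3) the curves meet at some point $(\mu_n^*,c_n)$. On $[\hat c_n,0)$ we have $\mu_n^+\le\lambda_n^+(\hat c_n)<\lambda_n^-(0)\le\mu_n^-$. Together with Lemma \ref{LS}, this proves (1) and (2).

Finally, $\mu_n^*\ge\lambda_n^-(0)$, and \eqref{mono} applies to $\mu_n^+$ with $c_0=\hat c_n$. By \eqref{est},
\begin{equation}\label{tip}
C^{-1}E_n\le\mu_n^*\le CR_n|c_n|^\theta,
\end{equation}
with $C$ independent of $n$. Now (3) follows from \eqref{gap} and Lemma \ref{fin}. \qed

\subsection{Proof of Proposition \ref{P5}}
Let $X=\ell^2$ with its standard basis $\{e_i\}$, let $\eta=2$, and put
$$N(x)=\|x\|^2,\qquad A(x)=\Big(\sum a_ix_i^4\Big)^{\alpha/4},\qquad B(x)=\Big(\sum b_ix_i^4\Big)^{\beta/4}.$$
Here $a_1=b_1=1$, $a_i=b_i=1/i$ for $i\ge3$, and $(a_2,b_2)$ is close to $(1,1)$. The assumptions of Theorem \ref{T4} hold because $a_i,b_i\to0$.

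Each unit vector $w$ determines two arcs $\mu=\Lambda^\pm(c,w)$, $c(w)\le c<0$, with a common tip $(\mu(w),c(w))$. Up to constant factors, $\mu(w)$ is $RQ^\gamma$ and $-c(w)$ is $Q^{\eta/(\beta-\eta)}$. We can therefore choose $(a_2,b_2)$, as close to $(1,1)$ as we like, so that the tip of $e_2$ lies strictly between the two arcs of $e_1$. Then $b_2>1$, and $c^*=c(e_2)>c(e_1)$.

Let $x$ be a solution with $c<0$, and let $w=x/\|x\|$. Since $\mu>0$, the equation reads $x_i=(sa_i+tb_i)x_i^3$ for some $s,t>0$. If $x$ has at least two nonzero coordinates, then
$$\sum_i(sa_i+tb_i)w_i^4=\|x\|^{-2}=\Big(\sum_{x_i\neq0}\frac1{sa_i+tb_i}\Big)^{-1}\le\frac{s+t}2\max\{1,a_2,b_2\}.$$
As all the ratios $a_i/b_i$ are close to $1$, both $\sum a_iw_i^4$ and $\sum b_iw_i^4$ are at most $2/3$. The same is true if $w=\pm e_i$ with $i\ge3$.

Now $\Lambda^+$ is proportional to $1/A(w)$, and it decreases as $B(w)$ increases. Hence, for $c>c(e_1)$, every solution with $w\ne\pm e_1,\pm e_2$ satisfies
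$$\mu\ge\Lambda^+(c,w)\ge(3/2)^{\alpha/4}\Lambda^+(c,e_1).$$
If $(a_2,b_2)$ is close enough to $(1,1)$, the right-hand side exceeds $\mu(e_2)$ by a fixed amount for $c$ near $c^*$. So near the tip of $e_2$ the set $\cS$ consists of the two arcs of $e_2$, which lie in $\{c\ge c^*\}$.

For $c>c^*$, the minimum of $\Lambda^-(c,\cdot)$ is attained in the direction of a solution, by the proof of Lemma \ref{LS}. For $c$ near $c^*$ this direction must be $\pm e_2$. Therefore
$$\lambda_1^-(c^*)=\mu(e_2)>\Lambda^+(c^*,e_1)\ge\lambda_1^+(c^*).\qed$$

\subsection{Proof of Theorem \ref{A2}}
Here $R=(\|\nabla u\|_p/\|u\|_q)^q$ and $Q=F^r$, where $F:=\|\nabla u\|_p/\|u\|_r$. We need two lemmas. A dilation changes $R$ and $F$ by constant factors, so in proving them we may assume that $\Omega\subset D_0:=(0,1)^d$. Functions are extended by zero.

The first lemma uses the adaptive partitions of Birman and Solomyak \cite{BS}, and is close to the estimates for nonlinear widths in \cite{DKLT}.

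\begin{lemma}\label{weyl}
$\ell_n(F)\ge C^{-1}n^{1/d}$.
\end{lemma}

\begin{proof}
Let $e:=p/d-1+p/r>0$, $m\in\mathbb N$ and $\tau:=m^{-1-e}$. For $\|\nabla u\|_p=1$ and a dyadic cube $D\subset D_0$, put $\mathcal E_D:=|D|^e\int_D|\nabla u|^p$. Call $D$ heavy if $\mathcal E_D>\tau$. The parent of a heavy cube is heavy, and heavy cubes belong to a finite family independent of $u$. Generation $j$ contains at most $\min\{2^{jd},2^{-jde}/\tau\}$ heavy cubes, so there are at most $Cm$ in all.

Let $y(u)$ be the vector with coordinates $\int_{D_0}u$ and $(\mathcal E_D-\tau)^+\int_{D'}u$, where $D$ runs over that finite family and $D'$ over the children of $D$. The map $y$ is odd and continuous, and $y(u)$ has at most $C_1m$ nonzero coordinates, for some integer $C_1$.

The maximal non-heavy cubes partition $D_0$, and there are at most $C_1m$ of them. If $y(u)=0$, then $u$ has mean zero on each, and the Sobolev-Poincar\'e inequality gives
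$$\|u\|_r^r\le C\sum_D\mathcal E_D^{r/p}\le Cm\tau^{r/p}=Cm^{-r/d}.$$
Thus $y\neq0$ on $\{F<C^{-1}m^{1/d}\}$. Composing $y$ with the Vandermonde map $y\mapsto(\sum_ii^jy_i)_{0\le j<C_1m}$, we obtain an odd map from this set to $\R^{C_1m}\setminus\{0\}$. Hence $\ell_n(F)\ge C^{-1}m^{1/d}$ for $n>C_1m$. Since $\inf F>0$, the lemma follows.
\end{proof}

\begin{lemma}\label{lin}
$R_n\le Cn^{q/d}$, and in Lemma \ref{fin} one can take $\sigma(s)=Cs$.
\end{lemma}

\begin{proof}
Let $h=2^{-j}$ and $m=h^{-d}$, and let $\Pi$ be the operator which averages over the $m$ dyadic cubes of side $h$. We identify its range with $\R^m$. For a fixed power of two $C_0=C_0(\Omega)$, the domain $\Omega$ contains $2m$ disjoint dyadic cubes of side $h/C_0$. In each of them place a copy $\phi_i$, of the same height, of a fixed nonzero $\phi\in C_c^\infty(D_0)$ with mean zero. Then $\Pi\phi_i=0$.

For $y\in\R^m\setminus\{0\}$, more than $m$ of the numbers $Y_i=\sum_{l=0}^{m-1}y_li^l$, $1\le i\le2m$, are nonzero. Divide them by the $m$-th largest of the $|Y_i|$ and truncate to $[-1,1]$, obtaining $x_i(y)$. The map $\xi(y):=\sum_ix_i(y)\phi_i$ is odd and continuous. At least $m$ of the $x_i(y)$ have modulus $1$, so
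$$\|\xi(y)\|_q\asymp1,\qquad\|\nabla\xi(y)\|_p\le Ch^{-1}.$$
Hence $R_n\le Cm^{q/d}$ for $n\le m$, which gives the first claim.

Given $s>\inf R$, choose $h\asymp s^{-1/q}$ so that, by Poincar\'e's inequality,
$$\|u-\Pi u\|_q\le Ch\|\nabla u\|_p\le\tfrac12\|u\|_q\qquad\text{whenever }R(u)<s.$$
For such $u$ we have $\Pi u\ne0$. Put $u_t:=(1-t)u+t\,\xi(\Pi u)$ for $0\le t\le1$. Then
$$\|u_t\|_q\ge\|\Pi u_t\|_q\ge\tfrac12(1-t)\|u\|_q,\qquad\text{and so}\qquad t\|\xi(\Pi u)\|_q\le3\|u_t\|_q.$$
It follows that $u_t\ne0$ and $\|\nabla u_t\|_p\le Ch^{-1}\|u_t\|_q$. Thus the inclusion $\{R<s\}\subset\{R<Cs\}$ is oddly homotopic to $\xi\circ\Pi$, and hence it is simple.
\end{proof}

We can now finish the proof. Let $\kappa:=\frac{p(r-q)}{q(r-p)}>1$. H\"older's inequality gives $F^q\le CR$, and hence $C^{-1}F^{q\kappa}\le E\le CR^\kappa$. By the two lemmas,
\begin{equation}\label{orders}
R_n\asymp n^{q/d},\qquad E_n\asymp n^{q\kappa/d}.
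\end{equation}

(1) Take $c=c^*$ and let $n\to\infty$. By \eqref{est} and \eqref{orders}, $a\asymp R_n\to\infty$ and $b\asymp\lambda_n^-(0)\asymp a^\kappa$. By \eqref{gap}, $P^+_{2a}\cup P^-_{2b}\subset\{R<s\}$ for some $s=o(b)$. Since $\{R<Cs\}\subset P_b^+$ for large $n$, Lemma \ref{lin} gives condition (i) of Lemma \ref{crit}.

Likewise $P_a^-\subset\{R<s'\}$ for some $s'=o(a)$. On $\{R<Cs'\}$ we have $\Lambda^+=o(a)$ and $\Lambda^-\le CR^\kappa=o(b)$, uniformly. This gives (ii). So $c^*$ is admissible for large $n$.

(2) From \eqref{key}, $A\le CB^{q/r}$ and Young's inequality we get $|c|\le C\mu^{r/(r-q)}$ on $\cS\cap\{c<0\}$. Combining this with \eqref{tip}, where $\theta=1-q/p$,
$$|c_n|^{1-q/r}\le C\mu_n^*\le CR_n|c_n|^{1-q/p}.$$
Thus $|c_n|\le CR_n^{\frac{pr}{q(r-p)}}\le Cn^{\frac{pr}{d(r-p)}}$, and then $\mu_n^*\le CR_n|c_n|^\theta\le Cn^{q\kappa/d}$. The matching lower bounds are $\mu_n^*\ge C^{-1}E_n$ and $|c_n|^\theta\ge C^{-1}E_n/R_n$, from \eqref{tip} and \eqref{orders}.

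(3) For large $n$ we have $c_n<c$ and $\hat c_n=c^*$. Hence $\mu_n^+(c)\ge\lambda_n^+(\max\{c,c^*\})$, and this tends to $+\infty$ by \eqref{est}. \qed

\appendix
\section{A deformation lemma}

\begin{lemma}\label{field}
Let $F_c\in C^1(X_*)$ be even, with $F_c'(u)$ continuous in $(c,u)\in\cI\times X_*$.
\begin{enumerate}[label=(\roman*)]
\item Let $Z\subset\cI\times X_*$ be closed and symmetric in $u$. Let $\nu:\cI\times X_*\to(0,\infty)$ be continuous and even in $u$, with $\|u\|\|F_c'(u)\|>\nu$ on $Z$. Then there is a locally Lipschitz field $W(c,u)$, odd in $u$, such that $\|W\|\le\|u\|$ and $F_c'W\le0$ everywhere, and $F_c'W<-\nu$ on $Z$.
\item If $F\in C^1(X_*)$ is even and $\|u\|\|F'(u)\|$ is bounded away from zero on $\{|F-\lambda|\le\varepsilon\}$, then $\{F<\lambda-\varepsilon\}\subset\{F<\lambda+\varepsilon\}$ is an odd homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
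(i) At each point of $Z$ choose $v\in X$ with $\|v\|<\|u\|$ and $F_c'(u)v<-\nu$. These inequalities persist in a neighbourhood of the point. On the complement of $Z$ use $v=0$. Glue these constant vectors by a locally Lipschitz partition of unity, and replace the result $W$ by $\frac12(W(c,u)-W(c,-u))$.

(ii) The flow of a field with $\|W\|\le C\|u\|$ exists for all times and stays in $X_*$. Apply (i) with $Z=\{|F-\lambda|\le\varepsilon\}$ and a constant $\nu$. The flow preserves both sublevel sets, and by the time $2\varepsilon/\nu$ it has carried the larger one into the smaller one.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABC} A. Ambrosetti, H. Brezis, G. Cerami, \emph{Combined effects of concave and convex nonlinearities in some elliptic problems}, J. Funct. Anal. 122 (1994), 519--543.
\bibitem{AGP} A. Ambrosetti, J. Garcia Azorero, I. Peral, \emph{Multiplicity results for some nonlinear elliptic equations}, J. Funct. Anal. 137 (1996), 219--242.
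\bibitem{AC} J.-P. Aubin, A. Cellina, \emph{Differential Inclusions}, Springer, 1984.
\bibitem{Ba} S. Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. 21 (1994), 93--115.
\bibitem{BM} T. Bartsch, R. Mandel, \emph{Infinitely many global continua bifurcating from a single solution of an elliptic problem with concave-convex nonlinearity}, J. Math. Anal. Appl. 433 (2016), 1006--1036.
\bibitem{BW} T. Bartsch, M. Willem, \emph{On an elliptic equation with concave and convex nonlinearities}, Proc. Amer. Math. Soc. 123 (1995), 3555--3561.
\bibitem{BMS} U. Bauer, A. M. Medina-Mardones, M. Schmahl, \emph{Persistent homology for functionals}, arXiv:2107.14247.
\bibitem{BS} M. Sh. Birman, M. Z. Solomyak, \emph{Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$}, Mat. Sb. 73 (1967), 331--355.
\bibitem{BC} P. Bubenik, M. J. Catanzaro, \emph{Multiparameter persistent homology via generalized Morse theory}, arXiv:2107.08856.
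\bibitem{CSGO} F. Chazal, V. de Silva, M. Glisse, S. Oudot, \emph{The Structure and Stability of Persistence Modules}, Springer, 2016.
\bibitem{CEH} D. Cohen-Steiner, H. Edelsbrunner, J. Harer, \emph{Stability of persistence diagrams}, Discrete Comput. Geom. 37 (2007), 103--120.
\bibitem{CEM} D. Cohen-Steiner, H. Edelsbrunner, D. Morozov, \emph{Vines and vineyards by updating persistence in linear time}, Proc. 22nd Symposium on Computational Geometry (2006), 119--126.
\bibitem{DKLT} R. DeVore, G. Kyriazis, D. Leviatan, V. Tikhomirov, \emph{Wavelet compression and nonlinear $n$-widths}, Adv. Comput. Math. 1 (1993), 197--214.
\bibitem{FR} E. Fadell, P. Rabinowitz, \emph{Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems}, Invent. Math. 45 (1978), 139--174.
\bibitem{H} G. Haddad, \emph{Monotone trajectories of differential inclusions and functional differential inclusions with memory}, Israel J. Math. 39 (1981), 83--100.
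\bibitem{I} Y. Il'yasov, \emph{On extreme values of Nehari manifold method via nonlinear Rayleigh's quotient}, Topol. Methods Nonlinear Anal. 49 (2017), 683--714.
\bibitem{ISS} Y. Il'yasov, E. D. Silva, M. L. Silva, \emph{On prescribed energy saddle-point solutions to indefinite problems}, arXiv:2208.08928.
\bibitem{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.
\bibitem{LRS} E. J. F. Leite, H. Ramos Quoirin, K. Silva, \emph{Further applications of the Nehari manifold method to functionals in $C^1(X\setminus\{0\})$}, arXiv:2502.06611.
\bibitem{PRS} K. Perera, H. Ramos Quoirin, K. Silva, \emph{Prescribed energy solutions of concave-convex type problems involving sign-changing or vanishing weights}, arXiv:2512.01931.
\bibitem{RSS} H. Ramos Quoirin, G. Siciliano, K. Silva, \emph{Critical points with prescribed energy for a class of functionals depending on a parameter: existence, multiplicity and bifurcation results}, Nonlinearity 37 (2024); arXiv:2202.10175, whose numbering we follow.
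\end{thebibliography}

\end{document}
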